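\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sH}{\mathsf H}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\lip}{lip}

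\title{Hamilton--Jacobi equations for controlled gradient flows:\\ from hydrodynamic limits to large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider reversible diffusions whose macroscopic limit is a gradient flow in a metric space. We prove that the law of large numbers in time-independent external potentials implies the large deviation lower bound along every path. In particular, if the large deviation upper bound holds in these potentials, then it is sharp. The limiting flow may be non-unique, neither the microscopic nor the macroscopic energy has to be semiconvex, and paths need not be approximated by regular ones. Beyond compactness, lower semicontinuity and differentiability conditions, we ask that the energy have no traps, in a quantitative sense. An example shows that this cannot be omitted. The proof rests on a comparison principle for the Hamilton--Jacobi equation of the controlled flow that uses no contractivity. The hypotheses hold for Wasserstein energies that violate McCann's condition and for a class of cross-diffusion systems, and we deduce a full large deviation principle for moderately interacting particles of several species.
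\end{abstract}

\tableofcontents

\section{Introduction}

Let $E$ be an energy on a metric space. The cost of steering its gradient flow along a path $\gamma$ is formally
\begin{equation}\label{eq:action}
\frac12\int_0^T|\dot\gamma+\nabla E(\gamma)|^2\dd t=\frac12\int_0^T\big(|\dot\gamma|^2+|\nabla E|^2(\gamma)\big)\dd t+E(\gamma_T)-E(\gamma_0).
\end{equation}
The associated Hamilton--Jacobi equation is
\begin{equation}\label{eq:HJ}
f-\lambda Hf=h,\qquad Hf=-\ip{\nabla E}{\nabla f}+\tfrac12|\nabla f|^2=\tfrac12|\nabla(E-f)|^2-\tfrac12|\nabla E|^2 .
\end{equation}
Conforti, Kraaij and Tonon \cite{CKT21,CKT23} proved a comparison principle for \eqref{eq:HJ} when the flow satisfies the Evolution Variational Inequality (EVI). Together with Tamanini \cite{CKTT}, they proved existence for Wasserstein energies satisfying McCann's condition. A principal motivation for this theory is to show that \eqref{eq:action} is the large deviation rate function of an underlying particle system. This article proves a general theorem of that kind, which does not need EVI.

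\paragraph{Large deviations and controlled gradient flows}
The upper bound usually follows from the estimates that give the hydrodynamic limit. The classical proof of the lower bound \cite{DV,KOV} has two further steps. One adds a smooth time-dependent force and uses \emph{uniqueness} for the forced equation to make a given regular path typical. One then shows that regular paths are \emph{dense} among paths of finite cost, with convergence of the cost. Both steps depend on the model. They account for much of the work in \cite{FG,GH}, and when they are unavailable one obtains a lower bound on a restricted class of paths, as in \cite{QY}. The weak convergence method \cite{BDF} also assumes uniqueness. The method of Feng and Kurtz \cite{FK} asks for a comparison principle instead. In infinite dimensions, the proofs of comparison in \cite{FK,FKa,CKT21} rely on a monotonicity of the drift which again makes the flow unique.

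\paragraph{Literature review}
The relation between reversible processes and gradient structures is developed in \cite{DG,ADPZ,MPR}. Sandier and Serfaty \cite{SS} pass to the limit in gradient flows through lower semicontinuity of the terms of \eqref{eq:action}, and \cite{KJZ} applies their scheme to particle systems. The idea of requiring such convergence in all external potentials is due to Mielke, Montefusco and Peletier \cite{MMP}.

The closest probabilistic result is Fathi's \cite{Fa}, which builds on \cite{Ma}. For reversible diffusions, it shows that the large deviation principle is equivalent to $\Gamma$-convergence of the microscopic actions together with exponential tightness. The recovery sequences must then be constructed in each model. General constructions of recovery sequences for deterministic actions are given in \cite{ABB,AB}, where all the approximating energies are $\kappa$-convex with the same $\kappa$. Such convexity fails for many Wasserstein flows, notably for cross-diffusion systems \cite{BMZ,DJ}. For derivations of nonlinear diffusions and cross-diffusion systems from moderately interacting particles, see \cite{Oe,CDJ}.

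\paragraph{Our contribution}
Theorem \ref{thm:main} removes both steps of the classical argument. Its only dynamical hypothesis is that, in each static potential $\phi$ from a suitable class, the limit points of the process are gradient flows of $E+\phi$. The limit points may be random and may depend on the subsequence.

We first show that this hypothesis makes a relaxed limit of the logarithmic Feynman--Kac functionals a supersolution of the Hamilton--Jacobi equation. The control used is the dynamics in the potential $\phi$, run $c$ times faster. We then show that supersolutions satisfy the dynamic programming inequality along every path of finite action (Proposition \ref{prop:key}). This takes the place of the controlled EVI of \cite{CKTT}. The absence of traps gives the inequality up to a multiplicative constant. De Giorgi's identity for the Moreau--Yosida approximation improves the constant to the sharp one as $c\to\infty$.

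The same proposition gives well-posedness of \eqref{eq:HJ} for energies with non-unique flows. Unlike \cite{CKT21,CKTT}, we assume that the energy has compact sublevel sets. We treat diffusions observed through $1$-Lipschitz maps, so jump processes and non-gradient models are not covered.

\paragraph{Organization}
Section \ref{sec:setting} contains the hypotheses and results, and Section \ref{sec:prelim} some preliminary estimates. The comparison principle is proved in Section \ref{sec:comparison}, the lower bound in Section \ref{sec:super}, and the upper bound in Section \ref{sec:upper}. Section \ref{sec:W} treats Wasserstein flows. A first variation formula is deferred to the appendix.

\section{Setting, assumptions and main results}\label{sec:setting}

\textbf{Frequently used notation.} Throughout, $(X,\sfd)$ is a complete separable metric space and $\sfd_z=\sfd(\cdot,z)$. The slope of a function $\Psi$ is
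\[
|\partial\Psi|(x)=\limsup_{y\to x}\frac{(\Psi(x)-\Psi(y))^+}{\sfd(x,y)},
\]
and is $+\infty$ where $\Psi=+\infty$. We write $\lip\phi(x)$ for the infimum of the Lipschitz constants of $\phi$ on balls centred at $x$; it is upper semicontinuous. The metric speed of a curve is $|\dot\gamma|$, the upper right derivative is $D^+$, and relative entropy is $H(\cdot|\cdot)$. We abbreviate lower semicontinuous to lsc.

\subsection{Setting and assumptions}

Let $E:X\to[0,+\infty]$ with $\min E=0$. Put $D=\{E<\infty\}$ and $g=|\partial E|$. We say that $x_j\to x$ \emph{in energy} if $x_j\to x$ and $E(x_j)\to E(x)<\infty$. For $\tau>0$ define
\[
\Sigma_\tau(y,z)=\Big|\partial\Big(E+\frac{\sfd_z^2}{2\tau}\Big)\Big|(y),\qquad r_\tau(y,z)=\frac{\sfd(y,z)}{\tau}.
\]
A curve $\gamma\in AC^2([0,T];X)$ is \emph{admissible} if $\int_0^Tg^2(\gamma_t)\dd t<\infty$. For such a curve set
\[
\delta_\gamma(t,y)=\limsup_{s\downarrow0,\ y'\to y}\frac{\sfd^2(y',\gamma_{t+s})-\sfd^2(y',\gamma_t)}{2s}.
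\]
For a.e.\ $t$ we have $\delta_\gamma(t,y)\le\sfd(y,\gamma_t)|\dot\gamma_t|$ for all $y$.

\begin{assumption}[Energy]\label{ass:E}\leavevmode
\begin{enumerate}[(a)]
\item The sublevel sets of $E$ are compact. The slope $g$ is lsc and is a strong upper gradient for $E$ \cite[Definition 1.2.1]{AGS}.
\item \emph{Chain rule.} For every admissible $\gamma$ and a.e.\ $t$ the following holds. If $\tau_j\to0$ and the sequences $E(y_j)$, $r_{\tau_j}(y_j,\gamma_t)$, $\Sigma_{\tau_j}(y_j,\gamma_t)$ are bounded, then
\[
\limsup_j\Big(\frac{\delta_\gamma(t,y_j)}{\tau_j}-\Sigma_{\tau_j}(y_j,\gamma_t)|\dot\gamma_t|\Big)\le\frac{\mathrm d}{\mathrm dt}E(\gamma_t).
\]
\item \emph{No traps.} For every $M$ there is $C_M$ such that
\[
r_\tau(y,z)\le C_M\big(1+g(z)+\Sigma_\tau(y,z)\big)\qquad\text{for all }y,z\in\{E\le M\},\ \tau>0.
\]
\end{enumerate}
\end{assumption}

\begin{assumption}[External potentials]\label{ass:T}
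We are given a family $\cT\ni0$ of bounded Lipschitz functions on $X$ such that $|\partial(E+\phi)|$ is lsc for each $\phi\in\cT$. For all $y\in D$, $z\in X$ and $\tau,\eps>0$, there is $\phi\in\cT$ with $\lip(\phi-\sfd_z^2/2\tau)(y)\le\eps$.
\end{assumption}

Condition (a) is the usual setting for curves of maximal slope. Condition (b) is a metric version of the chain rule for limiting subdifferentials of Rossi and Savar\'e \cite{RS}. Condition (c) says that a force pulling towards $z$ cannot be balanced by the energy if it is much stronger than $1+g(z)$. It holds for geodesically $\kappa$-convex energies, since moving from $y$ towards $z$ gives $r_\tau\le\Sigma_\tau+g(z)+|\kappa|\sfd(y,z)$.

\begin{remark}
Let $X$ be a Hilbert space, and let $E=E_0+F$ have compact sublevel sets, with $E_0$ convex and $F\in C^1$. Then both assumptions hold, with $\cT$ the smooth, bounded, Lipschitz cylindrical functions. Indeed $\Sigma_\tau(y,z)=|\xi+(y-z)/\tau|$ for some $\xi\in\partial E_0(y)+\nabla F(y)$. Monotonicity of $\partial E_0$ gives (c). The expression in (b) is at most $\ip{\xi_j}{\dot\gamma_t}$, and weak limits of $\xi_j$ are subgradients at $\gamma_t$, so (b) follows from the usual chain rule. The remaining conditions are standard.
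\end{remark}

\subsection{The candidate solution and rate function}

If $\gamma$ is admissible, then $E\circ\gamma$ is absolutely continuous and
\[
\cL_\gamma(t):=\tfrac12|\dot\gamma_t|^2+\tfrac12g^2(\gamma_t)+\tfrac{\mathrm d}{\mathrm dt}E(\gamma_t)\ge0 .
\]
We call $\gamma$ a \emph{gradient flow} of $E$ if $\cL_\gamma=0$ a.e. Equivalently, $|\dot\gamma|^2=g^2(\gamma)=-\frac{\mathrm d}{\mathrm dt}E(\gamma)$ a.e. The candidate rate function on $C([0,T];X)$ is $+\infty$ on non-admissible curves, and otherwise
\begin{equation}\label{eq:I}
I(\gamma)=2E(\gamma_0)+\int_0^T\cL_\gamma\dd t=E(\gamma_0)+E(\gamma_T)+\frac12\int_0^T\big(|\dot\gamma|^2+g^2(\gamma)\big)\dd t .
\end{equation}
It has compact sublevel sets.

For $\phi\in\cT$, the energy $E+\phi-\min(E+\phi)$ also satisfies Assumption \ref{ass:E}(a). We denote its rate function by $I^\phi$. It has a gradient flow from every point of $D$, by \cite[Theorem 2.3.3]{AGS}.

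For $h\in C_b(X)$ and $\lambda>0$, the candidate solution of \eqref{eq:HJ} is
\[
V(x)=\sup_{\gamma_0=x}\int_0^\infty e^{-t/\lambda}\big(\lambda^{-1}h(\gamma_t)-\cL_\gamma(t)\big)\dd t,\qquad x\in D,
\]
where $\gamma$ is admissible on every bounded interval. Note that $|V|\le\|h\|_\infty$.

\subsection{The upper and lower Hamiltonians}

For $f=E+\sfd_z^2/2\tau$, formula \eqref{eq:HJ} gives $Hf\le\frac12(r_\tau^2-g^2)$. For $f=-(c-1)E-c\,\sfd_z^2/2\tau$ it gives $Hf=\frac12(c^2\Sigma_\tau^2-g^2)$. Since $g\le\Sigma_\tau+r_\tau$, the latter is at least $\sH_c(\Sigma_\tau,r_\tau)$, where
\[
\sH_c(\Sigma,r):=\inf_{a\ge\Sigma}\Big\{\frac{c^2}{2}a^2-\frac12(a+r)^2\Big\},\qquad \sH_c(\infty,r):=\infty,\qquad c\ge2 .
\]
Note that $\sH_c(\Sigma,r)\ge-r^2$.

\begin{definition}\label{def:visc}
A bounded function $u:D\to\R$ is a \emph{subsolution} of \eqref{eq:HJ} if $E-u$ is lsc and, for all $z$ and $\tau$, every minimizer $y$ of $E-u+\sfd_z^2/2\tau$ satisfies
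\[
u(y)-\tfrac\lambda2\big(r_\tau^2(y,z)-g^2(y)\big)\le h(y).
\]
A bounded function $v:D\to\R$ is a \emph{supersolution} if it is lsc on each sublevel set of $E$ and, for all $z$, $\tau$ and $c\ge2$, every minimizer $y$ of $v+(c-1)E+c\,\sfd_z^2/2\tau$ satisfies
\[
v(y)-\lambda\sH_c\big(\Sigma_\tau(y,z),r_\tau(y,z)\big)\ge h(y).
\]
\end{definition}

Test functions containing the energy go back to \cite{FK,FKa}.

\subsection{The microscopic dynamics}

Let $m_n$ be a probability measure with full support on a locally compact separable metric space $\Omega_n$. Let $\frac1{2n}\int\Gamma_n(f)\dd m_n$ be a regular, strongly local Dirichlet form with carr\'e du champ $\Gamma_n$. Let $\pi_n:\Omega_n\to X$ be continuous. We identify functions on $X$ with their compositions with $\pi_n$. We assume that every bounded Lipschitz function $\psi$ on $X$ belongs to the domain of the form, and that
\begin{equation}\label{eq:Lip}
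\Gamma_n(\psi)\le(\lip\psi)^2 .
\end{equation}
The model case is $\mathrm dx=-\nabla E_n\dd t+n^{-1/2}\dd B$ on a Riemannian manifold of any dimension, with $m_n\propto e^{-2nE_n}$ and $\pi_n$ a $1$-Lipschitz map.

For $\phi\in\cT$, replacing $m_n$ by $m_n^\phi\propto e^{-2n\phi}m_n$ in the form defines the diffusion in the external potential $\phi$. Let $Y^{n,\phi}$ be its image under $\pi_n$. Let $P_n^\phi$ be the law of $Y^{n,\phi}$ when the diffusion starts from $m_n^\phi$, and put $P_n=P_n^0$.

Let $\cM_n$ be the set of probability measures with bounded density with respect to $m_n$, and define
\[
\cE_n(\mu)=\frac1{2n}H(\mu|m_n),\qquad \cI_n^\phi(f^2m_n^\phi)=\frac1{n^2}\int\Gamma_n(f)\dd m_n^\phi .
\]
We write $\mu_n\to\nu$ if $(\pi_n)_\#\mu_n$ converges weakly to $\nu$. A sequence $\mu_n\in\cM_n$ is \emph{well prepared} with limit $\nu$ if $\mu_n\to\nu$ and $\cE_n(\mu_n)\to\int E\dd\nu<\infty$.

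All large deviation statements have speed $n$. In the following conditions, sequences may be indexed by any infinite set of integers.
\begin{description}
\item[(S)] \emph{Statics.} The measures $(\pi_n)_\#m_n$ satisfy the large deviation principle with rate function $2E$.
\item[(H)] \emph{Hydrodynamic limit.} Let $\phi\in\cT$, and let the initial laws be well prepared with limit $\delta_x$. Then the laws of $Y^{n,\phi}$ are tight in $C([0,1];X)$, and every limit point is concentrated on gradient flows of $E+\phi$.
\item[(U)] \emph{Upper bounds.} For all $\phi\in\cT$ and $T>0$, the laws $P_n^\phi$ satisfy the large deviation upper bound with rate function $I^\phi$.
\item[(F)] \emph{Fisher information.} If $\phi\in\cT$ and $\mu_n\to\delta_x$, then $\liminf_n\cI_n^\phi(\mu_n)\ge|\partial(E+\phi)|^2(x)$.
\end{description}

\subsection{Main results}

Assumptions \ref{ass:E} and \ref{ass:T} are in force in the next three statements.

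\begin{theorem}\label{thm:main}
If \textup{(S)} and \textup{(H)} hold, then for every $T>0$ and every open set $O\subset C([0,T];X)$,
\[
\liminf_n\frac1n\log P_n(O)\ge-\inf_OI .
\]
\end{theorem}

\begin{corollary}\label{cor:LDP}
Assume \textup{(S)}. Then \textup{(F)} implies \textup{(U)}, and \textup{(U)} implies \textup{(H)}. Hence each of \textup{(F)} and \textup{(U)} implies that $P_n$ satisfies the full large deviation principle with rate function $I$.
\end{corollary}

By Varadhan's lemma, the corollary extends to initial laws proportional to $e^{-n\psi}m_n$ with $\psi\in C_b(X)$.

\begin{theorem}\label{thm:HJ}
Every subsolution $u$ and every supersolution $v$ of \eqref{eq:HJ} satisfy $u\le V\le v$. The value function $V$ is both a subsolution and a supersolution, and is therefore the unique solution.
\end{theorem}

\begin{remark}[Traps must be excluded]
Let $X=[-1,1]$, $E(x)=\sqrt{|x|}$ and $\cT=C^1(X)$. All assumptions hold except \ref{ass:E}(c). Let $\Omega_n$ be the \emph{disjoint} union of $[-1,0]$ and $[0,1]$, with $\Gamma_n(f)=|f'|^2$ and $m_n\propto e^{-2nE}\dd x$. Then (S) holds. Condition (F) is trivial at $0$, where all the slopes vanish, and follows from an integration by parts elsewhere. Section \ref{sec:upper} does not use \ref{ass:E}(c), so (U) and (H) hold too. The path $\gamma_t=\operatorname{sgn}(t-1)|t-1|^{2/3}$ on $[0,2]$ has $I(\gamma)<\infty$. Its small neighbourhoods have probability zero.
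\end{remark}

We now specialize to $X=\mathcal P(\T^d)^k$ with $\sfd^2(\rho,\rho')=\sum_iW_2^2(\rho_i,\rho_i')$. Let
\begin{equation}\label{eq:WE}
E(\rho)=\int U(\rho_1,\dots,\rho_k)\dd x+F(\rho)
\end{equation}
if $\rho$ is absolutely continuous, and $E(\rho)=+\infty$ otherwise. We assume only that $F$ has linear derivatives $\frac{\delta F}{\delta\rho_i}(\rho,x)$ which are jointly continuous, together with their gradients $b_i(\rho,x)$ in $x$. We add a constant to $F$ so that $\min E=0$. The function $U$ is of one of two types, for some $\Lambda\ge1$.
\begin{description}
\item[(W1)] \emph{McCann's condition up to a bounded factor.} Here $k=1$ and $U''=AU_0''$, with $A:[0,\infty)\to[\Lambda^{-1},\Lambda]$ continuous. The functions $U,U_0\in C[0,\infty)\cap C^2(0,\infty)$ vanish at $0$. The function $U_0$ is superlinear, $U_0''>0$, $U_0(2r)\le C(1+U_0(r)^+)$, and $s\mapsto s^dU_0(s^{-d})$ is convex and non-increasing.
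\item[(W2)] \emph{Cross-diffusion.} Here $U(r)=\frac12\sum_ir_i\log r_i+G(r)$, with $G\in C^2([0,\infty)^k)$ and $\nabla G$ bounded. The matrix $A_{il}(r)=\frac12\delta_{il}+\sqrt{r_ir_l}\,\partial_{il}G(r)$ satisfies $\Lambda^{-1}\le A\le\Lambda$. In this case we put $U_0(r)=r\log r$.
\end{description}
Let $\xi_i(\rho)=\nabla\partial_iU(\rho)+b_i(\rho,\cdot)$; the precise meaning is given in Section \ref{sec:W}.

\begin{theorem}\label{thm:W}
The energies \eqref{eq:WE} satisfy Assumptions \ref{ass:E} and \ref{ass:T} with
\[
\cT=\Big\{\rho\mapsto\sum_i\int\varphi_i\dd\rho_i:\varphi_i\in C^\infty(\T^d)\Big\}.
\]
Moreover $g^2(\rho)=\sum_i\int|\xi_i|^2\dd\rho_i$. Along an admissible curve, $\int_0^T\cL_\rho\dd t$ is the minimum of $\frac12\sum_i\int_0^T\!\int|u_i|^2\dd\rho_i\dd t$ over all $u$ with $\partial_t\rho_i=\nabla\cdot(\rho_i(\xi_i-u_i))$.
\end{theorem}

Let $\eta$ be a smooth, even, compactly supported probability density, and let $\eta_n=\ell_n^{-d}\eta(\cdot/\ell_n)$. Consider $n$ particles of each of $k$ species, with empirical measures $\rho_i^n=\frac1n\sum_j\delta_{x_{ij}}$, evolving by
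\begin{equation}\label{eq:particles}
\mathrm dx_{ij}=-\nabla\big(\eta_n*\partial_iG(\eta_n*\rho^n)\big)(x_{ij})\dd t-b_i(\rho^n,x_{ij})\dd t+\mathrm dB_{ij}.
\end{equation}

\begin{theorem}\label{thm:particles}
Let $G\in C^2([0,\infty)^k)$ be convex, with $\nabla G$ bounded and $\partial_{ii}G(r)\le C/(1+r_i)$. Let $\ell_n\to0$ and $\inf_nn\ell_n^{d+2}>0$. Then the empirical measures of the stationary process \eqref{eq:particles} satisfy the large deviation principle in $C([0,T];X)$ with rate function \eqref{eq:I}, where $E$ is given by \eqref{eq:WE} and \textup{(W2)}.
\end{theorem}

\begin{remark}[The limiting flow can be non-unique]
Take $k=1$, $G=0$ and, up to a constant, $F=-|s|^{3/2}$ with $s=\int\cos(2\pi x_1)\dd\rho$. The uniform density is stationary. Near it, gradient flows satisfy $\dot s\ge\sqrt s$ when $s>0$. So the flows from $1+\eps\cos(2\pi x_1)$ accumulate, as $\eps\downarrow0$, at a second flow from the uniform density.
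\end{remark}

\section{Preliminary results}\label{sec:prelim}

\subsection{Consequences of the absence of traps}

Let $\Psi$ have compact sublevel sets, let $\Psi(z)<\infty$, and put $\Psi_\tau(z)=\min(\Psi+\sfd_z^2/2\tau)$. We recall De Giorgi's identity \cite[Lemma 3.1.2, Theorem 3.1.4, Lemma 3.1.5]{AGS}. For all but countably many $\tau$, the quantity $r_\tau(y,z)$ takes the same value $R(\tau)$ at all minimizers $y$, and
\begin{equation}\label{eq:DG}
\Psi(z)-\Psi_\tau(z)=\frac12\int_0^\tau R^2(\sigma)\dd\sigma,\qquad \limsup_{\tau\downarrow0}\frac{\Psi(z)-\Psi_\tau(z)}\tau=\frac12|\partial\Psi|^2(z).
\end{equation}

\begin{lemma}\label{lem:global}
Suppose that $E$ has compact sublevel sets and satisfies Assumption \ref{ass:E}(c). If $E(z)\le M$, then for all $\tau>0$ and $y\ne z$,
\[
E(z)-E_\tau(z)\le\tfrac\tau2C_M^2(1+g(z))^2,\qquad E(z)-E(y)\le C_M(1+g(z))\,\sfd(y,z).
\]
\end{lemma}
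\begin{proof}
At a minimizer of $E+\sfd_z^2/2\tau$ we have $\Sigma_\tau=0$ and $E\le M$. Hence $R(\tau)\le C_M(1+g(z))$, and \eqref{eq:DG} gives the first bound. For the second, use $E_\tau(z)\le E(y)+\sfd^2(y,z)/2\tau$ and optimize in $\tau$.
\end{proof}

A \emph{random gradient flow} from $x$ is a random path $(y_s)_{s\le1}$ which is almost surely a gradient flow with $y_0=x$.

\begin{lemma}\label{lem:reg}
Let $x_j\to x$ with $E(x_j)\le M$, and let $y^j$ be random gradient flows of $E$ from $x_j$. There are deterministic times $s_j\to0$ such that $y^j_{s_j}\to x$ in energy, in probability.
\end{lemma}
\begin{proof}
We have $\int_0^1|\dot y^j|^2=\int_0^1g^2(y^j)\le M$. Put $\delta=\sfd(x_j,x)+1/j$. For large $j$, Hardy's inequality gives $\int_{\delta^2}^{\delta}s^{-2}\sfd^2(y^j_s,x)\dd s\le8M+2$. By Cauchy--Schwarz,
\[
\int_{\delta^2}^\delta\Ex\big[g(y_s^j)\,\sfd(y_s^j,x)\big]\frac{\mathrm ds}s\le C .
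\]
So the expectation is at most $C/\log(1/\delta)$ at some $s_j\le\delta$. Also $\sfd(y^j_{s_j},x)\le\delta+\sqrt{M\delta}$. Apply Lemma \ref{lem:global} with $z=y^j_{s_j}$ and $y=x$, and use that $E$ is lsc.
\end{proof}

\subsection{Accelerated gradient flows}

For a bounded function $v:[0,T]\times D\to\R$ and $c\ge2$, define
\begin{equation}\label{eq:m}
m_{c,\tau}(t,z)=\inf_{y\in D}\Big\{v(t,y)+(c-1)E(y)+\frac c{2\tau}\sfd^2(y,z)\Big\}.
\end{equation}
Given a random gradient flow $y$ of $\Phi=E+\phi$, put
\begin{equation}\label{eq:ab}
\begin{gathered}
a_s^2=\frac1{cs}\Ex\int_0^{cs}|\partial\Phi|^2(y_\sigma)\dd\sigma,\qquad b_s^2=\frac1{cs}\Ex\int_0^{cs}(\lip\phi)^2(y_\sigma)\dd\sigma,\\
J_s=\frac{c^2}2a_s^2+\frac12(a_s+b_s)^2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:accel}
Let $t<T$ and $\theta\in\R$, and let $x$ be a minimizer in \eqref{eq:m}. Suppose that for each $\phi\in\cT$ there is a random gradient flow of $E+\phi$ from $x$ such that, as $s\downarrow0$,
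\begin{equation}\label{eq:follow}
\Ex\big[v(t+s,y_{cs})-E(y_{cs})\big]-\big[v(t,x)-E(x)\big]\le s\big(J_s+\theta+o(1)\big).
\end{equation}
Then $D_t^+m_{c,\tau}(t,z)\le\theta-\sH_c(\Sigma,r)$, where $\Sigma=\Sigma_\tau(x,z)$ and $r=r_\tau(x,z)$.
\end{lemma}
\begin{proof}
Put $q=\sfd_z^2/2\tau$ and choose $\phi\in\cT$ with $\lip(\phi-q)(x)\le\eps$. We have $\sfd^2(y_\sigma,x)\le\sigma(\Phi(x)-\min\Phi)$ almost surely. By semicontinuity,
\[
\liminf_{s\downarrow0}a_s\ge\Sigma-\eps,\qquad\limsup_{s\downarrow0}b_s\le r+\eps .
\]
For small $s$,
\[
\Ex(E+q)(y_{cs})-(E+q)(x)\le\Ex\,\Phi(y_{cs})-\Phi(x)+2\eps\,\Ex\,\sfd(y_{cs},x)\le-csa_s^2+2\eps csa_s .
\]
Use $y_{cs}$ as a competitor at time $t+s$, and add $c$ times this inequality to \eqref{eq:follow}. We obtain
\[
\frac{m_{c,\tau}(t+s,z)-m_{c,\tau}(t,z)}s\le\frac12(a_s+b_s)^2-\frac{c^2}2a_s^2+2\eps c^2a_s+\theta+o(1).
\]
Let $s\to0$ and then $\eps\to0$.
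\end{proof}

\subsection{Entropy and exponential tightness}

We use the following standard consequence of the entropy inequality; see \cite{Ma}. Suppose that $P_n$ is exponentially tight and satisfies the upper bound with an lsc rate function $I$, and that $H(Q_n|P_n)=O(n)$. Then $Q_n$ is tight, and along any subsequence converging to $Q$,
\begin{equation}\label{eq:entropy}
\int I\dd Q\le\liminf_n\tfrac1nH(Q_n|P_n).
\end{equation}
In particular, under (S), $\mu_n\to\nu$ implies $\liminf\cE_n(\mu_n)\ge\int E\dd\nu$. Conditioning $m_n$ on slowly shrinking balls gives a well-prepared sequence with limit $\delta_x$, for any $x\in D$. We also recall that, for a mixture of $N$ probability measures,
\begin{equation}\label{eq:mix}
0\le\sum_ip_i\cE_n(\mu^i)-\cE_n\Big(\sum_ip_i\mu^i\Big)\le\frac{\log N}{2n}.
\end{equation}

\begin{lemma}\label{lem:tight}
Under \textup{(S)}, the laws $P_n^\phi$ are exponentially tight in $C([0,T];X)$.
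\end{lemma}
\begin{proof}
Fix $M$ and $\eps<1/2$. By (S) there is a finite set $Z\subset X$ whose $\eps$-neighbourhood has $m_n^\phi$-measure at least $1-e^{-nM}$ for large $n$. Let $z\in Z$ and $\psi=\sfd_z\wedge1$. The Lyons--Zheng decomposition \cite[Theorem 5.7.1]{FOT} writes the increments of $\psi(Y^{n,\phi})$ as averages of a forward and a backward martingale increment. By \eqref{eq:Lip}, their brackets grow at rate at most $1/n$.

Hence $\psi(Y^{n,\phi})$ moves by more than $\eps$ on a given interval of length $\delta$ with probability at most $4e^{-n\eps^2/8\delta}$. Choose $\delta$ small. Outside an event of probability $O(e^{-nM})$, the path is then within $2\eps$ of one of finitely many $Z$-valued step paths. In a Polish space this implies exponential tightness \cite[Lemma 3.3]{FK}.
\end{proof}

\section{The comparison principle}\label{sec:comparison}

The next proposition covers the evolution equation, with $\beta=0$, and the stationary equation, with $\beta=1$.

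\begin{proposition}\label{prop:key}
Let $\beta\in\{0,1\}$ and $h\in C_b([0,T]\times X)$. Let $v:[0,T]\times D\to\R$ be bounded, and lsc on $[0,T]\times\{E\le M\}$ for each $M$. Suppose that for all $c\ge2$, $\tau>0$, $t<T$ and $z\in X$, and every minimizer $y$ in \eqref{eq:m},
\begin{equation}\label{eq:super}
D_t^+m_{c,\tau}(t,z)\le\beta v(t,y)-h(t,y)-\sH_c\big(\Sigma_\tau(y,z),r_\tau(y,z)\big).
\end{equation}
Then every admissible curve satisfies
\[
v(T,\gamma_T)-v(0,\gamma_0)\le\int_0^T\big(\cL_\gamma(t)+\beta v(t,\gamma_t)-h(t,\gamma_t)\big)\dd t .
\]
\end{proposition}

\begin{proof}
Put
\[
M_{c,\tau}(t)=m_{c,\tau}(t,\gamma_t)-(c-1)E(\gamma_t),\qquad \ell(t)=1+g(\gamma_t)+|\dot\gamma_t|,\qquad \dot E=\tfrac{\mathrm d}{\mathrm dt}E(\gamma_t).
\]
Then $\ell\in L^2(0,T)$ and $|\dot E|\le\ell^2$. A minimizer $y$ for $m_{c,\tau}(s,\gamma_t)$ satisfies
\begin{equation}\label{eq:min}
v(s,y)+(c-1)E(y)\le v(s,\gamma_t)+(c-1)E(\gamma_t).
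\end{equation}
So all such minimizers lie in the compact set $K=\{E\le\max E\circ\gamma+2\|v\|_\infty\}$. Let $C$ be the constant in Assumption \ref{ass:E}(c) for $K$. It depends on neither $c$ nor $\tau$.

Apply \eqref{eq:DG} to $\Psi=(v(t,\cdot)+(c-1)E)/c$. This gives
\begin{equation}\label{eq:R}
v(t,\gamma_t)-M_{c,\tau}(t)=\frac c2\int_0^\tau R_{c,\sigma}^2(t)\dd\sigma ,
\end{equation}
where $R_{c,\tau}^2=-\frac2c\partial_\tau M_{c,\tau}$ is jointly measurable in $(\tau,t)$. In particular $M_{c,\tau}(t)\uparrow v(t,\gamma_t)$ as $\tau\downarrow0$. Call $\tau$ \emph{good} if, for a.e.\ $t$, every minimizer has $r_\tau(y,\gamma_t)=R_{c,\tau}(t)$. For each $c$, almost every $\tau$ is good.

\medskip\noindent\underline{Step 1: differentiation along the curve.}
On the image of $\gamma$, the function $m_{c,\tau}(t,\cdot)$ is Lipschitz with constant $L=c\operatorname{diam}K/\tau$. The function $t\mapsto m_{c,\tau}(t,\gamma_t)-L\int_0^t|\dot\gamma|$ is lsc. By \eqref{eq:super} and $\sH_c\ge-r^2$, its upper right derivative is bounded above on $[0,T)$. It is therefore the sum of a non-increasing and a linear function. It follows that $M_{c,\tau}$ is a.e.\ differentiable and
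\begin{equation}\label{eq:BV}
M_{c,\tau}(T)-M_{c,\tau}(0)\le\int_0^TM_{c,\tau}'\dd t .
\end{equation}

Fix $t$ at which $M_{c,\tau}'$, $\dot E$ and $|\dot\gamma|$ exist. Let $y^s$ be a minimizer for $m_{c,\tau}(t+s,\gamma_t)$. Along a sequence $s\downarrow0$ we have $y^s\to y$. The limit is a minimizer for $m_{c,\tau}(t,\gamma_t)$, by lower semicontinuity and because $D_t^+m_{c,\tau}<\infty$. Moreover
\[
m_{c,\tau}(t+s,\gamma_{t+s})\le m_{c,\tau}(t+s,\gamma_t)+\frac c{2\tau}\big(\sfd^2(y^s,\gamma_{t+s})-\sfd^2(y^s,\gamma_t)\big).
\]
Combine this with \eqref{eq:super} at $y$. With $r=r_\tau(y,\gamma_t)$ and some finite $a\ge\Sigma_\tau(y,\gamma_t)$, we get
\begin{equation}\label{eq:K1}
M_{c,\tau}'(t)\le\frac12(a+r)^2-\frac{c^2}2a^2+\frac c\tau\delta_\gamma(t,y)-(c-1)\dot E+\beta v(t,y)-h(t,y).
\end{equation}

\medskip\noindent\underline{Step 2: an estimate up to a constant.}
The absence of traps gives $r\le C(\ell+a)$. Hence
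\begin{gather*}
\tfrac12(a+r)^2+r^2\le(1+4C^2)a^2+4C^2\ell^2,\\
\tfrac c\tau\delta_\gamma(t,y)\le cr\ell\le\tfrac{c^2}8a^2+(cC+2C^2)\ell^2 .
\end{gather*}
Fix $c_0\ge3$ with $c_0^2\ge8(1+4C^2)$. For $c\ge c_0$, \eqref{eq:K1} yields
\begin{equation}\label{eq:K2}
M_{c,\tau}'(t)\le C_c\,\ell^2(t)-r^2-a^2,
\end{equation}
with $C_c$ independent of $\tau$. For $\tau\le1$ we have $M_{c_0,\tau}(T)\ge M_{c_0,1}(T)$ and $M_{c_0,\tau}(0)\le\|v\|_\infty$. So \eqref{eq:BV} and \eqref{eq:K2} give a constant $C_0$ such that
\begin{equation}\label{eq:K3}
\int_0^TR_{c_0,\tau}^2\dd t\le C_0\qquad\text{for a.e. }\tau\le1 .
\end{equation}

\medskip\noindent\underline{Step 3: the sharp bound on $R_{c,\tau}$.}
The minimum of a sum is at least the sum of the minima. Hence $m_{c,\tau}\ge m_{c_0,\tau}+(c-c_0)E_\tau$ for $c\ge c_0$. By \eqref{eq:R},
\[
\frac c2\int_0^\tau R_{c,\sigma}^2(t)\dd\sigma\le\frac{c_0}2\int_0^\tau R_{c_0,\sigma}^2(t)\dd\sigma+c\,(E-E_\tau)(\gamma_t).
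\]
Divide by $c\tau/2$ and integrate in $t$. The first term on the right is controlled by \eqref{eq:K3}. For the second we use \eqref{eq:DG} and Fatou's lemma, with the domination given by Lemma \ref{lem:global}. This bounds the averages over $\sigma\in(0,\tau)$ of $\int_0^TR_{c,\sigma}^2\dd t$. Consequently there are good values $\tau_j\to0$ with
\begin{equation}\label{eq:K4}
\limsup_j\int_0^TR_{c,\tau_j}^2\dd t\le\int_0^Tg^2(\gamma_t)\dd t+\frac{c_0C_0}c .
\end{equation}

\medskip\noindent\underline{Step 4: conclusion.}
Put $N_j=M_{c,\tau_j}'-\frac12(1+\frac1c)R_{c,\tau_j}^2$. Fix $t$ outside a null set, and let $y_j,a_j,r_j$ be as in \eqref{eq:K1}. Since $\frac12(a+r)^2\le\frac12(1+\frac1c)r^2+ca^2$,
\[
N_j(t)\le-\Big(\frac{c^2}2-c\Big)a_j^2+\frac c{\tau_j}\delta_\gamma(t,y_j)-(c-1)\dot E+\beta v(t,y_j)-h(t,y_j).
\]
By \eqref{eq:K2}, in estimating $\limsup_jN_j(t)$ we may assume that $a_j$ and $r_j$ are bounded. Then $y_j\to\gamma_t$, and \eqref{eq:min} gives $\limsup v(t,y_j)\le v(t,\gamma_t)$. The chain rule gives $\delta_\gamma(t,y_j)/\tau_j\le\dot E+a_j|\dot\gamma_t|+o(1)$. Maximizing over $a_j$, we find
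\[
\limsup_jN_j(t)\le\frac{|\dot\gamma_t|^2}{2(1-2/c)}+\dot E+\beta v(t,\gamma_t)-h(t,\gamma_t).
\]
As $N_j\le C_c\ell^2$, Fatou's lemma applies. Together with \eqref{eq:BV} and \eqref{eq:K4} it yields
\[
v(T,\gamma_T)-v(0,\gamma_0)\le\int_0^T\Big(\frac{|\dot\gamma|^2}{2(1-2/c)}+\dot E+\beta v-h\Big)\dd t+\frac{1+1/c}2\Big(\int_0^Tg^2\dd t+\frac{c_0C_0}c\Big).
\]
Let $c\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HJ}]
Replacing $\sfd$ by $\sfd/\sqrt\lambda$ and rescaling time, we may take $\lambda=1$. Put $\mathcal U=\frac12g^2+E-h$, which is lsc and bounded below. Integration by parts gives
\[
W(x):=E(x)-V(x)=\inf_{\gamma_0=x}\int_0^\infty e^{-t}\big(\tfrac12|\dot\gamma|^2+\mathcal U(\gamma)\big)\dd t .
\]
Curves with bounded cost and bounded initial energy stay in a sublevel set of $E$ on bounded time intervals. By the direct method, the infimum is attained and $W$ is lsc. The dynamic programming principle follows by concatenating curves.

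\medskip\noindent\underline{Proof of $V\le v$.}
Apply Proposition \ref{prop:key} with $\beta=1$, for every $T$. Gronwall's lemma gives
\[
e^{-T}v(\gamma_T)\le v(\gamma_0)+\int_0^Te^{-t}\big(\cL_\gamma-h(\gamma)\big)\dd t .
\]
Let $T\to\infty$.

\medskip\noindent\underline{Proof of $u\le V$.}
Put $w=E-u$, fix $\tau$, and let $x_0=x$. Given $x_j$, let $x_{j+1}$ minimize $w+\sfd_{x_j}^2/2\tau$. By \eqref{eq:DG} there are $\sigma\le\tau$ and a minimizer $y_j$ of $w+\sfd_{x_j}^2/2\sigma$ such that
\[
w(x_{j+1})+\frac{\sfd^2(x_j,x_{j+1})}{2\tau}+\frac\tau2r_\sigma^2(y_j,x_j)\le w(x_j).
\]
The subsolution inequality gives $\frac12r_\sigma^2\ge\mathcal U(y_j)-w(y_j)\ge\mathcal U(y_j)-w(x_j)$. Therefore
\[
\sum_{j\ge0}(1+\tau)^{-j-1}\Big(\frac{\sfd^2(x_j,x_{j+1})}{2\tau}+\tau\,\mathcal U(y_j)\Big)\le w(x).
\]
All these points lie in one compact set. The sum $\sum_j\sfd^2(x_j,x_{j+1})/\tau$ is bounded, and $\sfd(x_j,y_j)=O(\sqrt\tau)$. By \cite[Proposition 3.3.1]{AGS}, the piecewise constant interpolations of $(x_j)$ and $(y_j)$ converge to a common curve along a sequence $\tau\to0$. Lower semicontinuity gives $W(x)\le w(x)$.

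\medskip\noindent\underline{$V$ is a subsolution.}
Let $y$ minimize $W+\sfd_z^2/2\tau$, put $r=r_\tau(y,z)$, and let $\gamma$ be optimal from $y$. Then $W(\gamma_s)\ge W(y)-(r+o(1))\int_0^s|\dot\gamma|$. Dynamic programming gives
\[
(1-e^{-s})W(y)\ge\int_0^se^{-t}\big(\mathcal U(\gamma_t)-\tfrac12(r+o(1))^2\big)\dd t .
\]
Hence $W(y)\ge\mathcal U(y)-r^2/2$, which is the required inequality.

\medskip\noindent\underline{$V$ is a supersolution.}
Let $V_*$ be the lsc envelope of $V$ for convergence in energy. Gradient flows of $E$ satisfy $V(y_s)\le V(y_0)+2s\|h\|_\infty$. By Lemma \ref{lem:reg}, $V_*$ is therefore lsc on sublevel sets.

Let $x_j\to x$ in energy with $V(x_j)\to V_*(x)$, and let $y^j$ be gradient flows of $\Phi=E+\phi$ from $x_j$. A subsequence converges uniformly to a curve $y$. In the identity
\[
\Phi(y_s^j)+\frac12\int_0^s\big(|\dot y^j|^2+|\partial\Phi|^2(y^j)\big)\dd\sigma=\Phi(x_j),
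\]
each term on the left is lsc. The upper gradient inequality forces equality in the limit. Thus $y$ is a gradient flow, and $y_s^j\to y_s$ in energy for every $s$.

Use $t\mapsto y^j_{ct}$ as a competitor for $V(x_j)$, and bound $g$ by $|\partial\Phi|+\lip\phi$. Letting $j\to\infty$ gives
\[
e^{-s}V_*(y_{cs})\le V_*(x)+E(y_{cs})-E(x)+s\big(J_s-h(x)+o(1)\big).
\]
The right-hand side tends to $V_*(x)$ as $s\to0$, so $(1-e^{-s})V_*(y_{cs})\le s(V_*(x)+o(1))$. This proves \eqref{eq:follow} with $\theta=V_*(x)-h(x)$. By Lemma \ref{lem:accel}, $V_*$ is a supersolution. Hence $V\le V_*$, and so $V=V_*$.
\end{proof}

\section{The supersolution property and the lower bound}\label{sec:super}

In this section we assume (S) and (H). Fix $h\in C_b([0,T]\times X)$, and define
\[
v_n(t,\omega)=\frac1n\log\Ex_\omega\exp\Big(n\int_t^Th(s,Y^{n,0}_{s-t})\dd s\Big),\qquad\omega\in\Omega_n .
\]
Then $|v_n(t,\cdot)|\le(T-t)\|h\|_\infty$. We show that a relaxed limit of $v_n$ satisfies the hypotheses of Proposition \ref{prop:key}.

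\subsection{Microscopic estimates}

Fix $\phi\in\cT$. Put $\Phi=E+\phi$ and $\Phi_n(\mu)=\cE_n(\mu)+\int\phi\dd\mu$. For $\mu\in\cM_n$, let $\mu_s\in\cM_n$ be the law at time $s$ of the diffusion in the potential $\phi$ started from $\mu$. Define
\[
\Delta_n(s)=\Phi_n(\mu)-\Phi_n(\mu_s),\qquad B_n(s)=\int_0^s\!\!\int(\lip\phi)^2\dd\mu_\sigma\dd\sigma .
\]

\begin{lemma}
For every bounded $1$-Lipschitz function $\psi$ on $X$ and every $\kappa\ge0$,
\begin{equation}\label{eq:speed}
\Delta_n(s)\ge2\kappa\int\psi\dd(\mu_s-\mu)-\kappa^2s .
\end{equation}
For $c\ge1$ and $t+s\le T$,
\begin{multline}\label{eq:micro}
\Big[\int v_n(t+s)\dd\mu_{cs}-\cE_n(\mu_{cs})\Big]-\Big[\int v_n(t)\dd\mu-\cE_n(\mu)\Big]\\
\le\frac c2\Delta_n(cs)+\frac1{2c}\Big(\sqrt{\Delta_n(cs)}+\sqrt{B_n(cs)}\Big)^2-\int_0^s\!\!\int h(t+\sigma)\dd\mu_{c\sigma}\dd\sigma .
\end{multline}
\end{lemma}
\begin{proof}
Replacing $\mu$ by $(\mu+\eps m_n)/(1+\eps)$ and letting $\eps\to0$, we may assume that the densities $f_s=\mathrm d\mu_s/\mathrm dm_n$ are bounded below. Then $f_s$ and $e^{nv_n}$ are weak solutions of linear parabolic equations, bounded away from $0$ and $\infty$. So the chain and product rules used below are valid.

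Put $\xi=\frac1{2n}\log f_s$ and $\zeta=\xi+\phi$. For $\chi$ in the domain of the form,
\[
\frac{\mathrm d}{\mathrm ds}\int\chi\dd\mu_s=-\int\Gamma_n(\chi,\zeta)\dd\mu_s,\qquad\frac{\mathrm d}{\mathrm ds}\cE_n(\mu_s)=-\int\Gamma_n(\xi,\zeta)\dd\mu_s .
\]
Thus $\Delta_n(s)=\int_0^s\int\Gamma_n(\zeta)\dd\mu_\sigma\dd\sigma$. Now \eqref{eq:speed} follows from \eqref{eq:Lip} and Young's inequality.

Let $L_n$ be the generator for $\phi=0$. We have $\partial_tv_n+L_nv_n+\frac12\Gamma_n(v_n)+h=0$ and $\int L_nv_n\dd\mu_s=-\int\Gamma_n(v_n,\xi)\dd\mu_s$. Hence
\begin{align*}
\frac{\mathrm d}{\mathrm ds}\int v_n(t+s)\dd\mu_{cs}&=\int\Big(\Gamma_n(v_n,\xi-c\zeta)-\tfrac12\Gamma_n(v_n)-h\Big)\dd\mu_{cs}\\
&\le\int\Big(\tfrac12\Gamma_n(\xi-c\zeta)-h\Big)\dd\mu_{cs}\\
&=\frac{\mathrm d}{\mathrm ds}\cE_n(\mu_{cs})+\int\Big(\tfrac{c^2}2\Gamma_n(\zeta)+\tfrac12\Gamma_n(\xi)-h\Big)\dd\mu_{cs}.
\end{align*}
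Integrate, and apply the triangle inequality to $\xi=\zeta-\phi$.
\end{proof}

Hypothesis (H) says nothing about the entropy at positive times. The next lemma shows that it converges. It is a pathwise variant of Kuwada's lemma \cite{GKO}, combined with the argument of \cite{SS}.

\begin{lemma}\label{lem:prep}
Let $\mu^n$ be well prepared with limit $\delta_x$. Suppose that $Y^{n,\phi}$, started from $\mu^n$, converges in law to a random gradient flow $y$ of $\Phi$. Then $\mu_s^n$ is well prepared for every $s\le1$.
\end{lemma}
\begin{proof}
Let $\kappa\ge0$ be bounded and continuous on $X$, and let $0\le a<b\le1$. The flow $y$ stays in a compact sublevel set of $\Phi$. Cover this set by finitely many disjoint cells $A_i\ni z_i$ of small diameter, whose boundaries are null for the law of $y_a$. Decompose $\mu_a^n$ by conditioning on these cells and on their complement.

Apply \eqref{eq:speed} to the component in $A_i$, with $\psi=\sfd_{z_i}\wedge1$ and the constant $\kappa(z_i)$. For the remaining component use the constant $0$. By \eqref{eq:mix}, the decomposition changes the entropies at times $a$ and $b$ by $O(1/n)$. Let $n\to\infty$, and then let the diameters tend to $0$. This gives
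\[
\liminf_n\big(\Phi_n(\mu_a^n)-\Phi_n(\mu_b^n)\big)\ge\Ex\big[2\kappa(y_a)\big(\sfd(y_a,y_b)\wedge1\big)-\kappa^2(y_a)(b-a)\big].
\]
Sum over a partition of $[0,s]$ and let its mesh tend to $0$:
\[
\liminf_n\big(\Phi_n(\mu^n)-\Phi_n(\mu_s^n)\big)\ge\Ex\int_0^s\big(2\kappa(y)|\dot y|-\kappa^2(y)\big)\dd\sigma .
\]
Let $\kappa$ increase to the lsc function $|\partial\Phi|$. Since $|\dot y|=|\partial\Phi|(y)$, the right-hand side tends to $\Phi(x)-\Ex\,\Phi(y_s)$. Hence $\limsup\cE_n(\mu_s^n)\le\Ex\,E(y_s)$. The reverse inequality is \eqref{eq:entropy}.
\end{proof}

\subsection{The relaxed limit}

We adapt the half-relaxed limits of Barles and Perthame \cite{BP} to well-prepared sequences. For $K>0$ define
\[
F_K(t,x)=\sup_{\delta>0}\ \liminf_n\ \inf\Big\{\int v_n(t')\dd\mu+K\cE_n(\mu)\Big\}.
\]
The infimum is over $t'\in[0,T]$ with $|t'-t|<\delta$, and over $\mu\in\cM_n$ carried by $\pi_n^{-1}B(x,\delta)$. The function $F_K$ is lsc.

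The infimum of $\cE_n$ alone over these measures is $-\frac1{2n}\log m_n(\pi_n^{-1}B(x,\delta))$. By (S), its limit points lie between $\inf_{\bar B(x,\delta)}E$ and $E(x)$. So on $[0,T]\times D$, the function $F_K-KE$ is non-decreasing in $K$ and bounded in absolute value by $(T-t)\|h\|_\infty$. We set
\[
v=\sup_K\,(F_K-KE).
\]
This function is lsc for convergence of $t$ together with convergence of $x$ in energy.

\begin{lemma}\label{lem:relax}\leavevmode
\begin{enumerate}[(a)]
\item Let $x\in D$ and $t\in[0,T]$. Along a subsequence there are $t_n\to t$ and well-prepared $\mu^n\to\delta_x$ with $\limsup\int v_n(t_n)\dd\mu^n\le v(t,x)$.
\item Along any subsequence, if $t_n\to t$ and $\mu^n$ is well prepared with limit $\nu$, then $\liminf\int v_n(t_n)\dd\mu^n\ge\int v(t,\cdot)\dd\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For an integer $K$, choose $\delta\le1/K$ with $\inf_{\bar B(x,\delta)}E\ge E(x)-K^{-2}$. There are arbitrarily large $n$, and competitors $t',\mu$, with
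\[
\int v_n(t')\dd\mu+K\cE_n(\mu)\le v(t,x)+KE(x)+K^{-1},\qquad\cE_n(\mu)\ge E(x)-2K^{-2}.
\]
Thus $\int v_n(t')\dd\mu\le v(t,x)+3/K$ and $\cE_n(\mu)=E(x)+O(1/K)$. Let $K\to\infty$.

(b) Fix $K$, $\eps>0$ and a bounded continuous $f\le F_K(t,\cdot)$. Each $x$ is the centre of a ball with $\nu$-null boundary on which $f$ oscillates by less than $\eps$, and for which the lower limit in the definition of $F_K$ exceeds $f(x)-\eps$. Finitely many such balls carry $\nu$-mass at least $1-\eps$. Make them disjoint, condition $\mu^n$ on the resulting cells and their complement, and use \eqref{eq:mix}. Letting $\eps\to0$ gives
\[
\liminf_n\Big(\int v_n(t_n)\dd\mu^n+K\cE_n(\mu^n)\Big)\ge\int f\dd\nu .
\]
Let $f\uparrow F_K(t,\cdot)$, subtract $K\int E\dd\nu$, and let $K\to\infty$.
\end{proof}

\begin{proposition}\label{prop:super}
The function $v$ satisfies the hypotheses of Proposition \ref{prop:key} with $\beta=0$.
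\end{proposition}
\begin{proof}
Fix $t<T$, $x\in D$ and $\phi\in\cT$. Take $t_n,\mu^n$ from Lemma \ref{lem:relax}(a). By (H), along a further subsequence $Y^{n,\phi}$ converges in law to a random gradient flow $y$ of $E+\phi$ from $x$.

Let $c\ge1$ and $s<\min(T-t,1/c)$, and use the notation \eqref{eq:ab}. By Lemma \ref{lem:prep}, $\mu^n_{cs}$ is well prepared and $\Delta_n(cs)\to csa_s^2$. By upper semicontinuity, $\limsup B_n(cs)\le csb_s^2$. Passing to the limit in \eqref{eq:micro} with Lemma \ref{lem:relax}(b), we obtain
\begin{equation}\label{eq:DPP}
\Ex\big[v(t+s,y_{cs})-E(y_{cs})\big]-\big[v(t,x)-E(x)\big]\le sJ_s-\Ex\int_0^sh(t+\sigma,y_{c\sigma})\dd\sigma .
\end{equation}
This is \eqref{eq:follow} with $\theta=-h(t,x)$, so Lemma \ref{lem:accel} gives \eqref{eq:super}.

It remains to prove lower semicontinuity on sublevel sets. At $t=T$ this follows from $|v(t,\cdot)|\le(T-t)\|h\|_\infty$. Let $(t_j,x_j)\to(t,x)$ with $t<T$ and $E(x_j)$ bounded. With $\phi=0$ and $c=1$, \eqref{eq:DPP} gives random gradient flows $y^j$ from $x_j$ such that
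\[
v(t_j,x_j)\ge\Ex\,v(t_j+s,y_s^j)-s\|h\|_\infty .
\]
Take $s=s_j$ from Lemma \ref{lem:reg}. Since $v$ is bounded and lsc for convergence in energy, $\liminf v(t_j,x_j)\ge v(t,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\gamma\in O$ be admissible, and take $h(t,x)=-L(\sfd(x,\gamma_t)\wedge1)$ with $L>0$. Since $v(T,\cdot)=0$, Propositions \ref{prop:super} and \ref{prop:key} give $v(0,\gamma_0)\ge-\int_0^T\cL_\gamma\dd t$.

Let $\mu^n$ be well prepared with limit $\delta_{\gamma_0}$. By the entropy inequality and Lemma \ref{lem:relax}(b),
\[
\liminf_n\frac1n\log\int e^{nv_n(0)}\dd m_n\ge\liminf_n\Big(\int v_n(0)\dd\mu^n-2\cE_n(\mu^n)\Big)\ge-I(\gamma).
\]
By Lemma \ref{lem:tight} there is a compact set $\mathcal K$ with $P_n(\mathcal K^c)\le e^{-n(I(\gamma)+1)}$ for large $n$. On the compact set $\mathcal K\setminus O$, the functional $y\mapsto\int_0^T(\sfd(y_t,\gamma_t)\wedge1)\dd t$ is bounded below by some $\delta>0$. Neither $\mathcal K$ nor $\delta$ depends on $L$, and
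\[
\int e^{nv_n(0)}\dd m_n\le P_n(O)+e^{-nL\delta}+P_n(\mathcal K^c).
\]
Choosing $L\delta>I(\gamma)$ gives $\liminf\frac1n\log P_n(O)\ge-I(\gamma)$.
\end{proof}

\section{The upper bound}\label{sec:upper}

\begin{proof}[Proof of Corollary \ref{cor:LDP}]
\underline{(F) implies (U).}
We use only (S), \eqref{eq:Lip} and Assumption \ref{ass:E}(a). These persist when a potential is added, so we take $\phi=0$. By Lemma \ref{lem:tight} it is enough to estimate the probability of a thin tube around a continuous path $\gamma$.

Let $\alpha:[0,T]\to\R$ be continuous with $\alpha(t)<g^2(\gamma_t)$. By (F) and a diagonal argument, each $\gamma_t$ has an open neighbourhood $U_t$ such that $\cI_n^0(\mu)\ge\alpha(t)$ for all large $n$ and all $\mu$ carried by $\pi_n^{-1}U_t$. There are arbitrarily fine partitions $0=t_0<\dots<t_N=T$, with tags $s_j\in[t_{j-1},t_j]$, such that $\gamma([t_{j-1},t_j])\subset U_{s_j}$. Put $\delta_j=t_j-t_{j-1}$ and $B_j=B(\gamma_{t_j},\eps)$. Let $S_j$ be the semigroup at time $\delta_j$ of the diffusion killed on leaving $\pi_n^{-1}U_{s_j}$.

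We follow Davies' method \cite{Da}. Let $\psi$ be bounded and $L$-Lipschitz, and let $f$ be in the domain of the killed form. Then
\begin{align*}
\frac1{2n}\int\Gamma_n(fe^{n\psi},fe^{-n\psi})\dd m_n&=\frac1{2n}\int\Gamma_n(f)\dd m_n-\frac n2\int f^2\Gamma_n(\psi)\dd m_n\\
&\ge\frac n2\big(\alpha(s_j)-L^2\big)\|f\|_2^2 .
\end{align*}
Hence $\|e^{n\psi}S_je^{-n\psi}\|_{2\to2}\le e^{-n\delta_j(\alpha(s_j)-L^2)/2}$. Take for $\psi$ a multiple of a truncated distance function, and optimize in $L$:
\[
\|1_{B_{j-1}}S_j1_{B_j}\|_{2\to2}\le\exp\Big(-n\frac{(\sfd(\gamma_{t_{j-1}},\gamma_{t_j})-2\eps)_+^2}{2\delta_j}-n\frac{\delta_j\alpha(s_j)}2\Big).
\]
For small $\eps$, the probability of the $\eps$-tube is at most the product of these norms times $\|1_{B_0}\|_2\|1_{B_N}\|_2$. Let $n\to\infty$ and $\eps\to0$, refine the partition, and let $\alpha\uparrow g^2\circ\gamma$. The exponent tends to the last expression in \eqref{eq:I}, or to $+\infty$ if $\gamma$ is not admissible.

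\medskip\noindent\underline{(U) implies (H).}
Let $Q_n$ be the law of $Y^{n,\phi}$ started from well-prepared $\mu^n\to\delta_x$, and put $\Phi=E+\phi$. Then
\[
\tfrac1nH(Q_n|P_n^\phi)\le\tfrac1nH(\mu^n|m_n^\phi)\to2(\Phi(x)-\min\Phi).
\]
By Lemma \ref{lem:tight} and \eqref{eq:entropy}, the laws $Q_n$ are tight, and each limit point $Q$ satisfies $\int I^\phi\dd Q\le2(\Phi(x)-\min\Phi)$. On paths starting at $x$, $I^\phi$ is at least this constant, with equality only for gradient flows of $\Phi$.
\end{proof}

\section{Wasserstein gradient flows}\label{sec:W}

We use the following standard facts; see \cite[Chapters 8 and 10]{AGS} and, for the torus, \cite[Chapters 5, 10 and 23]{Vi} and \cite{Er}. All are applied to each species.

For absolutely continuous $y$ there is a unique optimal map $\mathrm{id}+t_y^z$ from $y$ to $z$. The displacement $t_y^z$ lies in the tangent space at $y$, which is the $L^2(y)$-closure of smooth gradients. Optimal plans are stable, and $z\mapsto t_y^z$ is continuous in $L^2(y)$. A curve $\gamma\in AC^2$ has a tangent velocity field $\mathsf v_t$, and for a.e.\ $t$
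\begin{equation}\label{eq:tangent}
\|\mathsf v_t\|_{L^2(\gamma_t)}=|\dot\gamma_t|,\qquad\sfd\big(\gamma_{t+s},(\mathrm{id}+s\mathsf v_t)_\#\gamma_t\big)=o(s).
\end{equation}

Unlabelled norms and inner products are those of $L^2(\T^d;\R^d)^k$. A field $w$ is \emph{carried by $\rho$} if $w_i=0$ a.e.\ on $\{\rho_i=0\}$. Multiplication by $A(\rho)$ preserves this property. Let $P_0=rU_0'-U_0$. We call $\rho\in D$ \emph{regular} if $\nabla P_0(\rho_i)=\sqrt{\rho_i}\,Z_i^0$ for some $Z^0=Z^0(\rho)\in L^2$ carried by $\rho$. For such $\rho$ we define $Z$, $\xi^0$ and $\xi$ by
\[
Z(\rho)=A(\rho)Z^0(\rho)+\sqrt\rho\,b(\rho),\qquad Z^0=\sqrt\rho\,\xi^0,\qquad Z=\sqrt\rho\,\xi .
\]
For regular $y,z$ and $S=\mathrm{id}+t_y^z$, displacement convexity of $\sum_i\int U_0(\rho_i)\dd x$ gives
\begin{equation}\label{eq:mono}
\ip{Z^0(y)-\sqrt y\,\xi^0(z)\circ S}{\sqrt y\,t_y^z}\le0 .
\end{equation}
Only this auxiliary energy is convex.

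\begin{lemma}\label{lem:closure}
Let $y^j\to z$ within a sublevel set of $E$, with $y^j$ regular and $\|Z(y^j)\|$ bounded. Then $z$ is regular, $y^j\to z$ in $L^1$, and the following hold.
\begin{enumerate}[(a)]
\item If $w^j\to w$ in $L^2$ and $w$ is carried by $z$, then $\ip{Z^0(y^j)}{w^j}\to\ip{Z^0(z)}w$ and $\ip{Z(y^j)}{w^j}\to\ip{Z(z)}w$.
\item If $e\in L^2(z)$ and $S_j=\mathrm{id}+t_{y^j}^z$, then $\sqrt{y^j}\,e\circ S_j\to\sqrt z\,e$ in $L^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The norms $\|Z^0(y^j)\|$ are bounded, and $P_0\le C(1+U_0^+)$. So $P_0(y_i^j)$ is bounded in $W^{1,1}$, and hence compact in $L^1$. Since $P_0$ is strictly increasing and the densities are uniformly integrable, $y^j\to z$ and $P_0(y_i^j)\to P_0(z_i)$ in $L^1$. Any weak limit $\bar Z$ of $Z^0(y^j)$ therefore satisfies $\sqrt{z_i}\,\bar Z_i=\nabla P_0(z_i)$. This gives regularity and (a), because $A(y^j)w^j\to A(z)w$ in $L^2$.

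Claim (b) is clear for Lipschitz $e$. It extends by density, since $\|\sqrt{y^j}\,e\circ S_j\|=\|e\|_{L^2(z)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:W}]
The function $U$ is convex and superlinear, so $E$ is lsc on the compact space $X$. Suppose $\Sigma=\Sigma_\tau(y,z)<\infty$. Put $p=\sqrt y\,t_y^z/\tau$, so that $\|p\|=r=r_\tau(y,z)$. By Lemma \ref{lem:FV}, $y$ is regular. For smooth $e$ we have $\sfd^2((\mathrm{id}+se)_\#y,z)\le\|t_y^z-se\|_{L^2(y)}^2$. So the same lemma gives
\begin{equation}\label{eq:EL}
\|Z(y)-p\|\le\Sigma_\tau(y,z),\qquad\|Z(y)\|\le g(y).
\end{equation}

\medskip\noindent\underline{No traps.}
Let $z$ be regular. By \eqref{eq:mono}, $\ip{Z^0(y)}p\le\|Z^0(z)\|\,r$. Substitute
\[
Z^0(y)=A(y)^{-1}\big(p+(Z(y)-p)-\sqrt y\,b(y)\big)
\]
and use $\Lambda^{-1}\le A^{-1}\le\Lambda$. We find
\begin{equation}\label{eq:WNT}
r\le C\big(1+\|Z(z)\|+\Sigma\big).
\end{equation}
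By \eqref{eq:EL}, Assumption \ref{ass:E}(c) holds with a constant independent of $M$.

\medskip\noindent\underline{The slope.}
Let $z$ be regular, and let $y_\tau$ minimize $E+\sfd_z^2/2\tau$. Then $Z(y_\tau)=p$ by \eqref{eq:EL}, and this field is bounded as $\tau\to0$ by \eqref{eq:WNT}. From \eqref{eq:mono} and Lemma \ref{lem:closure}(b),
\[
\limsup_{\tau\to0}\ip{Z^0(y_\tau)-Z^0(z)}{Z(y_\tau)}\le0 .
\]
Write $Z(y_\tau)=A(y_\tau)(Z^0(y_\tau)-Z^0(z))+w_\tau$. Then $w_\tau\to Z(z)$ in $L^2$, so by Lemma \ref{lem:closure}(a) the contribution of $w_\tau$ vanishes in the limit. Since $A\ge\Lambda^{-1}$, we get $Z^0(y_\tau)\to Z^0(z)$ and $Z(y_\tau)\to Z(z)$ strongly.

Thus $r_\tau(y_\tau,z)\to\|Z(z)\|$, and \eqref{eq:DG} gives $g(z)=\|Z(z)\|$. By Lemma \ref{lem:closure}(b) we also have $-t_z^{y_\tau}/\tau\to\xi(z)$ in $L^2(z)$. So $\xi(z)$ is tangent.

By Lemma \ref{lem:global}, the global slope of $E$ is at most $C(1+g)$. In particular $E$ is bounded where $g$ is bounded, so Lemma \ref{lem:closure}(a) shows that $g$ is lsc. The global slope is a strong upper gradient and the local slope is a weak one \cite[Theorem 1.2.5]{AGS}. Hence $g$ is a strong upper gradient.

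\medskip\noindent\underline{The chain rule.}
All of the above applies to $E-\sum_i\int\varphi_i\dd\rho_i$, which is again of the form \eqref{eq:WE}. So along an admissible curve, for a.e.\ $t$ and all $\varphi$ in a countable $C^1$-dense set,
\[
\Big|\tfrac{\mathrm d}{\mathrm dt}E(\gamma_t)-\ip{\nabla\varphi}{\mathsf v_t}_{L^2(\gamma_t)}\Big|\le\|\xi(\gamma_t)-\nabla\varphi\|_{L^2(\gamma_t)}|\dot\gamma_t| .
\]
As $\xi$ is tangent, $\frac{\mathrm d}{\mathrm dt}E(\gamma_t)=\ip{\xi}{\mathsf v_t}_{L^2(\gamma_t)}$. Thus $\cL_\gamma=\frac12\|\mathsf v+\xi\|_{L^2(\gamma)}^2$. Since $\mathsf v+\xi$ is tangent, it is the control of least norm.

Now let $z=\gamma_t$, and let $y_j,\tau_j$ be as in Assumption \ref{ass:E}(b). By \eqref{eq:tangent} and the continuity of $y\mapsto t_z^y$, we have $\delta_\gamma(t,y_j)\le-\ip{t_z^{y_j}}{\mathsf v_t}_{L^2(z)}$. Changing variables and using \eqref{eq:EL},
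\[
\frac{\delta_\gamma(t,y_j)}{\tau_j}\le\ip{Z(y_j)}{\sqrt{y_j}\,\mathsf v_t\circ S_j}+\Sigma_{\tau_j}(y_j,z)|\dot\gamma_t| .
\]
By Lemma \ref{lem:closure}, the inner product tends to $\frac{\mathrm d}{\mathrm dt}E(\gamma_t)$.

\medskip\noindent\underline{The potentials.}
We already know that $|\partial(E+\phi)|$ is lsc. Put $f=\sfd_z^2/2\tau-\sum_i\int\varphi_i\dd\rho_i$. Let $t$ denote the displacement under an optimal plan $\varpi$ from $y'$ to $z$. Gluing $\varpi$ with an optimal plan from $y'$ to $y''$ gives
\[
f(y'')-f(y')\le\|t/\tau+\nabla\varphi\|_{L^2(\varpi)}\,\sfd(y',y'')+C\sfd^2(y',y'').
\]
By stability of optimal plans, $\lip f(y)\le\|t_y^z/\tau+\nabla\varphi\|_{L^2(y)}$ for $y\in D$. This can be made arbitrarily small, because $t_y^z$ is tangent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:particles}]
By convexity, $|\partial_{il}G(r)|\le C(1+r_i)^{-1/2}(1+r_l)^{-1/2}$, so (W2) holds. Write $\bar\rho=\eta_n*\rho^n$, and take
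\[
\Omega_n=(\T^d)^{kn},\quad\pi_n=\rho^n,\quad\Gamma_n(f)=n\sum_{i,j}|\nabla_{ij}f|^2,\quad m_n\propto e^{-2n(\int G(\bar\rho)\dd x+F(\rho^n))}.
\]
Then \eqref{eq:Lip} holds and the diffusion is \eqref{eq:particles}. By Corollary \ref{cor:LDP} it suffices to verify (S) and (F). We may absorb $\phi$ into $F$.

\medskip\noindent\underline{Condition (S).}
The functionals $\rho\mapsto\int G(\eta_n*\rho)\dd x$ are uniformly bounded. By convexity, their lower limit along any sequence converging to an absolutely continuous $\rho$ is at least $\int G(\rho)\dd x$. With Sanov's theorem, this gives the upper bound for the unnormalized measures.

For the lower bound, change measure to independent particles with densities $\rho_i$. Under this law $\Ex\|\bar\rho-\eta_n*\rho\|_1\le C(n\ell_n^d)^{-1/2}\to0$. As $G$ is Lipschitz, $\int G(\bar\rho)\to\int G(\rho)$ in probability, which gives the matching lower bound. Normalizing yields (S).

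\medskip\noindent\underline{Condition (F).}
Let $\mu_n\to\delta_\rho$ with $\cI_n^0(\mu_n)$ bounded. Let $q$ be the gradient of the logarithm of the Lebesgue density of $\mu_n$. For fields $w=(w_{ij})$ on $\Omega_n$, put $(w,w')_n=\frac1n\sum_{i,j}\int w_{ij}\cdot w_{ij}'\dd\mu_n$, with norm $|\cdot|_n$. For $\tilde G\in C^2$ let $w^{\tilde G}_{ij}=\nabla(\eta_n*\partial_i\tilde G(\bar\rho))(x_{ij})$. Then
\[
\cI_n^0(\mu_n)=\big|\tfrac12q+w^G+b\big|_n^2 .
\]
If $D^2\tilde G$ is bounded, integration by parts on $\Omega_n$ gives
\begin{equation}\label{eq:ibp}
(q,w^{\tilde G})_n=\Ex_{\mu_n}\sum_{i,l}\int\partial_{il}\tilde G(\bar\rho)\nabla\bar\rho_i\cdot\nabla\bar\rho_l\dd x+O\big(n^{-1}\|\nabla\eta_n\|_2^2\big).
\end{equation}
The error is $O(1/(n\ell_n^{d+2}))$, which is bounded. For $\tilde G=G$, convexity gives $(q,w^G)_n\ge-C$. Expanding $|\frac12q+w^G|_n^2\le C$, we obtain $|q|_n\le C$.

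For a smooth field $e$ evaluated at the particles, $(q,e)_n\to-\sum_i\int\nabla\cdot e_i\dd\rho_i$ and $|e|_n\to\|e\|_{L^2(\rho)}$. So $\rho$ has finite Fisher information, and is therefore regular.

Next take $\tilde G=\sum_i(1+r_i)\log(1+r_i)$. The first term on the right of \eqref{eq:ibp} becomes
\[
\mathcal J=\Ex_{\mu_n}\sum_i\int\frac{|\nabla\bar\rho_i|^2}{1+\bar\rho_i}\dd x .
\]
Jensen's inequality gives $|w^{\tilde G}|_n^2\le\mathcal J$, so $\mathcal J\le C\sqrt{\mathcal J}+C$. Thus $\theta_i=\sqrt{1+\bar\rho_i}$ satisfies $\Ex_{\mu_n}\|\theta\|_{H^1}^2\le C$.

Since $|\eta_n*(e_i\rho_i^n)-e_i\bar\rho_i|\le C\ell_n\bar\rho_i$, we have $(w^G,e)_n=\Ex_{\mu_n}\Xi(\bar\rho)+O(\ell_n)$, where
\[
\Xi(\bar\rho)=2\sum_{i,l}\int\bar\rho_i\,\partial_{il}G(\bar\rho)\,\theta_l\,\nabla\theta_l\cdot e_i\dd x .
\]
The coefficient of $\nabla\theta_l$ is bounded by $C\theta_i$, so $|\Xi|\le C\|\nabla\theta\|_2$. By Rellich's theorem, $\Xi$ is weakly continuous on sets where $\|\theta\|_{H^1}$ is bounded. Uniform integrability gives $\Ex_{\mu_n}\Xi(\bar\rho)\to\Xi(\rho)$. Altogether,
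\[
\ip{Z(\rho)}{\sqrt\rho\,e}=\lim_n\big(\tfrac12q+w^G+b,e\big)_n\le\|e\|_{L^2(\rho)}\liminf_n\sqrt{\cI_n^0(\mu_n)} .
\]
Take the supremum over $e$ and use $g=\|Z\|$.
\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{lem:FV}
Let $E$ be as in \eqref{eq:WE}, and let $g(\rho)<\infty$. Then $\rho$ is regular, and for every smooth field $e$,
\[
\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}E\big((\mathrm{id}+se)_\#\rho\big)=\ip{Z(\rho)}{\sqrt\rho\,e}.
\]
\end{lemma}
\begin{proof}
The derivative of $F$ is $\ip be_{L^2(\rho)}$, so we consider the internal energy.

In case (W1), put $P=rU'-U$, so that $P'=AP_0'$. A change of variables and the doubling condition show that the derivative is $-\int P(\rho)\nabla\cdot e\dd x$. Since the slope is finite, this is bounded by $C\|e\|_{L^2(\rho)}$. Hence $\nabla P(\rho)=\sqrt\rho\,w$ with $w\in L^2$. The map $P_0\circ P^{-1}$ is $C^1$ and Lipschitz, so $\nabla P_0(\rho)=\sqrt\rho\,w/A(\rho)$. This is the claim.

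In case (W2) we first use flow interchange, as in \cite{MMS}. Let $\rho_t=e^{t\Delta}\rho$, which is smooth and positive for $t>0$. By Jensen's inequality, $\limsup_{t\to0}E(\rho_t)\le E(\rho)$. Differentiating for $t>0$, we get
\begin{gather*}
E(\rho)-E(\rho_t)\ge\int_0^t\big(\Lambda^{-1}\|Z^0(\rho_s)\|^2-C\|Z^0(\rho_s)\|\big)\dd s,\\
\sfd(\rho,\rho_t)\le\int_0^t\|Z^0(\rho_s)\|\dd s .
\end{gather*}
If $\rho$ were not regular, then $\|Z^0(\rho_s)\|=2\|\nabla\sqrt{\rho_s}\|\to\infty$ as $s\to0$, and so $g(\rho)=\infty$. Therefore $\sqrt\rho\in H^1$.

In particular $\rho\in W^{1,1}$, so $s\mapsto(\mathrm{id}+se)_\#\rho$ has derivative $-\nabla\cdot(\rho e)$ in $L^1$ at $s=0$. The derivative of $\int G(\rho)\dd x$ is thus $-\sum_i\int\partial_iG(\rho)\nabla\cdot(\rho_ie_i)\dd x$. Now $\rho_i\partial_iG(\rho)$ is a $C^1$ function of $\sqrt\rho$ whose gradient has linear growth. It therefore lies in $W^{1,1}$, and we may integrate by parts. The result is $\sum_{i,l}\int\rho_i\partial_{il}G(\rho)\nabla\rho_l\cdot e_i\dd x$. The entropy contributes $\frac12\sum_i\int\nabla\rho_i\cdot e_i\dd x$, and the sum is $\ip{A(\rho)Z^0(\rho)}{\sqrt\rho\,e}$.
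\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ADPZ} S. Adams, N. Dirr, M. A. Peletier, J. Zimmer. From a large-deviations principle to the Wasserstein gradient flow: a new micro-macro passage. \emph{Comm. Math. Phys.} 307 (2011).
\bibitem{ABB} L. Ambrosio, A. Baradat, Y. Brenier. $\Gamma$-convergence for a class of action functionals induced by gradients of convex functions. arXiv:2101.07545.
\bibitem{AB} L. Ambrosio, C. Brena. Stability of a class of action functionals depending on convex functions. \emph{Discrete Contin. Dyn. Syst.} 43 (2023).
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed. Birkh\"auser, 2008.
\bibitem{BP} G. Barles, B. Perthame. Exit time problems in optimal control and vanishing viscosity method. \emph{SIAM J. Control Optim.} 26 (1988).
\bibitem{BMZ} L. Beck, D. Matthes, M. Zizza. Exponential convergence to equilibrium for coupled systems of nonlinear degenerate drift diffusion equations. arXiv:2112.05810.
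\bibitem{BDF} A. Budhiraja, P. Dupuis, M. Fischer. Large deviation properties of weakly interacting processes via weak convergence methods. \emph{Ann. Probab.} 40 (2012).
\bibitem{CDJ} L. Chen, E. S. Daus, A. J\"ungel. Rigorous mean-field limit and cross-diffusion. \emph{Z. Angew. Math. Phys.} 70 (2019).
\bibitem{CKTT} G. Conforti, R. C. Kraaij, L. Tamanini, D. Tonon. Hamilton--Jacobi equations for Wasserstein controlled gradient flows: existence of viscosity solutions. arXiv preprint, January 2024.
\bibitem{CKT21} G. Conforti, R. C. Kraaij, D. Tonon. Hamilton--Jacobi equations for controlled gradient flows: the comparison principle. arXiv:2111.13258.
\bibitem{CKT23} G. Conforti, R. C. Kraaij, D. Tonon. Hamilton--Jacobi equations for controlled gradient flows: cylindrical test functions. arXiv:2302.06571.
\bibitem{Da} E. B. Davies. Heat kernel bounds, conservation of probability and the Feller property. \emph{J. Anal. Math.} 58 (1992).
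\bibitem{DG} D. A. Dawson, J. G\"artner. Large deviations from the McKean--Vlasov limit for weakly interacting diffusions. \emph{Stochastics} 20 (1987).
\bibitem{DV} M. D. Donsker, S. R. S. Varadhan. Large deviations from a hydrodynamic scaling limit. \emph{Comm. Pure Appl. Math.} 42 (1989).
\bibitem{DJ} M. Dus, A. J\"ungel. A review of compactness methods for cross-diffusion systems seen as Wasserstein gradient flows. arXiv:2604.01819.
\bibitem{Er} M. Erbar. The heat equation on manifolds as a gradient flow in the Wasserstein space. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 46 (2010).
\bibitem{Fa} M. Fathi. A gradient flow approach to large deviations for diffusion processes. arXiv:1405.3910.
\bibitem{FG} B. Fehrman, B. Gess. Non-equilibrium large deviations and parabolic-hyperbolic PDE with irregular drift. \emph{Invent. Math.} 234 (2023).
\bibitem{FKa} J. Feng, M. Katsoulakis. A comparison principle for Hamilton--Jacobi equations related to controlled gradient flows in infinite dimensions. \emph{Arch. Ration. Mech. Anal.} 192 (2009).
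\bibitem{FK} J. Feng, T. G. Kurtz. \emph{Large Deviations for Stochastic Processes}. AMS, 2006.
\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. De Gruyter, 2011.
\bibitem{GH} B. Gess, D. Heydecker. The porous medium equation: large deviations and gradient flow with degenerate and unbounded diffusion. arXiv:2303.11289.
\bibitem{GKO} N. Gigli, K. Kuwada, S. Ohta. Heat flow on Alexandrov spaces. \emph{Comm. Pure Appl. Math.} 66 (2013).
\bibitem{KJZ} M. Kaiser, R. L. Jack, J. Zimmer. A variational structure for interacting particle systems and their hydrodynamic scaling limits. arXiv:1805.01411.
\bibitem{KOV} C. Kipnis, S. Olla, S. R. S. Varadhan. Hydrodynamics and large deviation for simple exclusion processes. \emph{Comm. Pure Appl. Math.} 42 (1989).
\bibitem{Ma} M. Mariani. A Gamma-convergence approach to large deviations. arXiv:1204.0640.
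\bibitem{MMS} D. Matthes, R. J. McCann, G. Savar\'e. A family of nonlinear fourth order equations of gradient flow type. \emph{Comm. Partial Differential Equations} 34 (2009).
\bibitem{MMP} A. Mielke, A. Montefusco, M. A. Peletier. Exploring families of energy-dissipation landscapes via tilting: three types of EDP convergence. arXiv:2001.01455.
\bibitem{MPR} A. Mielke, M. A. Peletier, D. R. M. Renger. On the relation between gradient flows and the large-deviation principle, with applications to Markov chains and diffusion. arXiv:1312.7591.
\bibitem{Oe} K. Oelschl\"ager. A law of large numbers for moderately interacting diffusion processes. \emph{Z. Wahrsch. Verw. Gebiete} 69 (1985).
\bibitem{QY} J. Quastel, H.-T. Yau. Lattice gases, large deviations, and the incompressible Navier--Stokes equations. \emph{Ann. of Math.} 148 (1998).
\bibitem{RS} R. Rossi, G. Savar\'e. Gradient flows of non convex functionals in Hilbert spaces and applications. \emph{ESAIM Control Optim. Calc. Var.} 12 (2006).
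\bibitem{SS} E. Sandier, S. Serfaty. Gamma-convergence of gradient flows with applications to Ginzburg--Landau. \emph{Comm. Pure Appl. Math.} 57 (2004).
\bibitem{Vi} C. Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.
\end{thebibliography}

\end{document}
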